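# A short proof of the disk counting asymptotics for truncated unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameur, Charlier and Moreillon found the two-term asymptotics of the moment generating function of the hard-edge disk counts for truncated unitary matrices. We give a short proof that uses only Stirling's formula, the midpoint rule and one telescoping sum. It needs no uniform expansion of the incomplete beta function and no splitting into ranges of indices. It also improves the error term for $0<\alpha<1$.

## 1. The theorem and what is new

Fix $\alpha>0$. Let $z_1,\dots,z_n$ be random points of the unit disk with joint density proportional to
$$
\prod_{j<k}|z_k-z_j|^2\,\prod_{j=1}^n(1-|z_j|^2)^{\alpha-1}. \tag{1}
$$
For integer $\alpha$, this is the law of the eigenvalues of an $n\times n$ corner of a Haar unitary matrix of size $n+\alpha$ [ŻS].

Fix $t=(t_1,\dots,t_m)$ with $t_1>\dots>t_m\ge0$. For $u\in\mathbb C^m$ put
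$$
N(r)=\#\{j:|z_j|<r\},\qquad r_\ell=\Big(1-\frac{t_\ell}{n}\Big)^{1/2},\qquad \mathcal E_n(u)=\mathbb E\prod_{\ell=1}^m e^{u_\ell N(r_\ell)} .
$$
We write $\ln$ for the principal logarithm, and set
$$
\hat\alpha=\min(\alpha,1),\qquad U=u_1+\dots+u_m,\qquad \omega_\ell=(e^{u_\ell}-1)\,e^{u_{\ell+1}+\dots+u_m},
$$
$$
Q(y)=\frac1{\Gamma(\alpha)}\int_y^\infty s^{\alpha-1}e^{-s}\,ds,\qquad q(y)=-yQ'(y)=\frac{y^\alpha e^{-y}}{\Gamma(\alpha)} .
$$
The functions and constants of [ACM] are
$$
\mathcal H(x;t)=1+\sum_{\ell=1}^m\omega_\ell\,Q(t_\ell x),\qquad
\mathcal G(x)=\frac1{x\,\mathcal H(x;t)}\sum_{\ell=1}^m\omega_\ell\,q(t_\ell x)\,\frac{1-\alpha-t_\ell x}{2},
$$
$$
C_1=\int_0^1\ln\mathcal H(x;t)\,dx,\qquad C_2=\int_0^1\mathcal G(x)\,dx+\frac{\ln\mathcal H(1;t)-U}{2}.
$$
Our error term is
$$
\varepsilon_n=n^{-2\hat\alpha}\sum_{j=1}^n j^{2\hat\alpha-2}\ \asymp\
\begin{cases} n^{-2\alpha},&\alpha<1/2,\\ n^{-1}\ln n,&\alpha=1/2,\\ n^{-1},&\alpha>1/2.\end{cases}
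$$

**Theorem 1.** *Let $\mathcal T=\{u\in\mathbb C^m:\sum_\ell|\operatorname{Im}u_\ell|<\pi/2\}$. As $n\to\infty$,*
$$
\mathcal E_n(u)=\exp\big(C_1n+C_2+O(\varepsilon_n)\big)
$$
*uniformly on compact subsets of $\mathcal T$. For real $u$, every fixed partial derivative in $u$ of $\ln\mathcal E_n-C_1n-C_2$ is also $O(\varepsilon_n)$.*

### Previous work

Ameur, Charlier and Moreillon [ACM, Theorem 1.2] proved this with error $O(n^{-(2\hat\alpha+\alpha)/(2+\alpha)})$, uniformly on a small polydisk around any real point. Theorem 1 contains their result:

- The closed polydisk of radius $1/m$ around any real point lies in $\mathcal T$.
- For $\alpha\ge1$, both errors are $O(1/n)$.
- For $\alpha<1$, their exponent $3\alpha/(2+\alpha)$ is less than $\min(2\alpha,1)$, so our error is strictly smaller.

To our knowledge, theirs is the only earlier proof. It writes $\ln\mathcal E_n$ as a sum of $n$ terms and cuts the sum at an index of order $n^{\alpha/(2+\alpha)}$. The lower part is treated by an alternating expansion and binomial identities. The upper part is treated by four terms of Temme's uniform expansion of the incomplete beta function and an Euler–Maclaurin formula. The terms that depend on the cutoff are computed on both sides and cancel, and the cutoff is tuned to balance the errors.

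Related hard-wall expansions appear in [ACCL, AFLS, N]. They concern other classes of weights and do not cover (1).

### The new proof

Both $C_1$ and $C_2$ come from a single integral, and it is easier to prove the theorem in that form.

**Theorem 2.** *Let $K\ge1$ and $W=\{w\in\mathbb C:\operatorname{Re}w\ge1/K,\ |w|\le K\}$. Let $\varphi:(0,\infty)\to W$ be measurable, with $\varphi(s)=1$ for $s>K$. Put*
$$
h(x)=\frac{x^\alpha}{\Gamma(\alpha)}\int_0^\infty\varphi(s)\,s^{\alpha-1}e^{-xs}\,ds,\qquad x>0 .
$$
*Then, for all $n\ge1$,*
$$
\mathbb E\prod_{j=1}^n\varphi\big(-n\ln|z_j|^2\big)=\exp\Big(n\int_0^{1+\frac{\alpha}{2n}}\ln h(x)\,dx+O(\varepsilon_n)\Big). \tag{2}
$$
*The implied constant depends only on $\alpha$ and $K$.*

Like [ACM], we start from the standard product formula, which goes back to Kostlan [K]. Two observations then replace the rest of their analysis.

1. If the $j$-th factor is compared with $h$ at the point $(j+\frac{\alpha-1}2)/n$, there is no first-order correction to compute. These points are the nodes of a midpoint rule, which has no first-order correction either.
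2. For small $j$ this comparison is too coarse when $\alpha\le1$. But the only troublesome term is a multiple of $\Gamma(j+\alpha)/\Gamma(j)$, whose sum telescopes. After subtracting that term, one estimate serves for all $j$.

The shift by $\frac{\alpha-1}2$ is classical in the numerical evaluation of beta integrals [DM, D], and subtracting a singular term is a standard device in quadrature. We use no result from these sources or from [ACM].

The only asymptotic fact we quote is that, for fixed $a>0$,
$$
\frac{\Gamma(j+a)}{\Gamma(j)}=\Big(j+\frac{a-1}2\Big)^{a}\big(1+O(j^{-2})\big),\qquad j\ge1. \tag{3}
$$
Indeed, by Stirling's series the left side is $j^a\big(1+\frac{a(a-1)}{2j}+O(j^{-2})\big)$ [TE, eq. (1)], and $(j+\frac{a-1}2)^a$ has the same expansion.

## 2. Proof of Theorem 2

In this section, implied constants depend only on $\alpha$ and $K$. For $1\le j\le n$ set
$$
b=1+\frac\alpha{2n},\qquad x_j=\frac{j+\frac{\alpha-1}2}{n},\qquad a_j=\frac{\Gamma(j+\alpha)}{n^\alpha\,\Gamma(j)},\qquad e_j=\frac1{n^2}\Big(\frac jn\Big)^{2\hat\alpha-2}.
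$$
Then $x_j\asymp j/n$, $e_j\ge n^{-2}$ and $\sum_j e_j=\varepsilon_n$. Write
$$
h(x)=1+x^\alpha L(x),\qquad L(x)=\frac1{\Gamma(\alpha)}\int_0^K(\varphi(s)-1)\,s^{\alpha-1}e^{-xs}\,ds,\qquad c=L(0). \tag{4}
$$
The functions $L$, $L'$ and $L''$ are $O(1)$ on $[0,\infty)$.

**Step 1: the product formula.** In (1), expand the Vandermonde determinant and its conjugate as sums over permutations. Integration over the arguments of the $z_j$ kills every term in which the two permutations differ. Hence the left side of (2) equals $\prod_{j=1}^n h_j$, where
$$
h_j=\frac{\Gamma(j+\alpha)}{\Gamma(j)\Gamma(\alpha)}\int_0^1\varphi(-n\ln v)\,v^{j-1}(1-v)^{\alpha-1}\,dv .
$$
Both $h_j$ and $h(x)$ are averages of $\varphi$ against probability densities. They therefore lie in the closed convex set $W$.

**Step 2: one estimate for every factor.** Write $\varphi=1+(\varphi-1)$ and substitute $v=e^{-s/n}$. Since $2n\sinh\frac s{2n}=s\,(1+O(n^{-2}))$ for $0<s\le K$,
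$$
h_j=1+\frac{a_j}{\Gamma(\alpha)}\int_0^K(\varphi(s)-1)\Big(2n\sinh\frac s{2n}\Big)^{\alpha-1}e^{-x_js}\,ds
=1+a_j\big(L(x_j)+O(n^{-2})\big).
$$
By (3), $a_j=O(x_j^\alpha)$ and $a_j-x_j^\alpha=O(n^{-2}x_j^{\alpha-2})$. So $h_j$ and $h(x_j)$ are both $1+O(x_j^\alpha)$, and
$$
h_j-h(x_j)=(a_j-x_j^\alpha)\big(c+O(x_j)\big)+O(n^{-2}).
$$
The segment from $h(x_j)$ to $h_j$ lies in $W$, and on it $1/w=1+O(x_j^\alpha)$. Integrating $1/w$ along this segment gives
$$
\ln h_j-\ln h(x_j)=(a_j-x_j^\alpha)\big(c+O(x_j^{\hat\alpha})\big)+O(n^{-2})=c\,(a_j-x_j^\alpha)+O(e_j).
$$
In other words,
$$
\ln h_j=g(x_j)+c\,a_j+O(e_j),\qquad\text{where } g(x)=\ln h(x)-cx^\alpha. \tag{5}
$$

**Step 3: the midpoint rule.** For $0<x\le b$, formula (4) gives
$$
h=1+cx^\alpha+O(x^{\alpha+1}),\qquad h'=O(x^{\alpha-1}),\qquad h''=c\,\alpha(\alpha-1)x^{\alpha-2}+O(x^{\alpha-1}).
$$
Since $h\in W$, we also have $\ln h=h-1+O(x^{2\alpha})$ and $1/h=1+O(x^\alpha)$. Therefore
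$$
g=O(x^{2\hat\alpha}),\qquad g''=\frac{h''}h-\Big(\frac{h'}h\Big)^2-c\,\alpha(\alpha-1)x^{\alpha-2}=O(x^{2\hat\alpha-2}).
$$
The intervals $I_j=[x_j-\frac1{2n},\,x_j+\frac1{2n}]$ tile $[\frac\alpha{2n},\,b]$. On $I_j$ we have $x\asymp j/n$, even for $j=1$, because $\alpha>0$. Taylor's formula at the midpoint gives
$$
\Big|g(x_j)-n\int_{I_j}g\Big|\le\frac1{24n^2}\max_{I_j}|g''|=O(e_j).
$$
Moreover $n\int_0^{\alpha/(2n)}g=O(n^{-2\hat\alpha})=O(e_1)$. Hence
$$
\sum_{j=1}^n g(x_j)=n\int_0^b g(x)\,dx+O(\varepsilon_n). \tag{6}
$$

**Step 4: the telescoping sum.** Let $A_j=\Gamma(j+\alpha+1)/\Gamma(j)$ and $A_0=0$. Then $A_j-A_{j-1}=(\alpha+1)\,n^\alpha a_j$. By (3) with $a=\alpha+1$, we have $A_n=(nb)^{\alpha+1}(1+O(n^{-2}))$. Thus
$$
\sum_{j=1}^n a_j=\frac{A_n}{(\alpha+1)\,n^\alpha}=n\int_0^b x^\alpha\,dx+O(1/n). \tag{7}
$$

Sum (5) over $j$ and insert (6) and (7). Since $\varepsilon_n\ge1/n$, we obtain
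$$
\sum_{j=1}^n\ln h_j=n\int_0^b\ln h(x)\,dx+O(\varepsilon_n), \tag{8}
$$
which proves (2). ∎

## 3. Proof of Theorem 1

It remains to choose $\varphi$ and to expand the integral in (8) to first order in $1/n$. Let $u$ range over a compact subset of $\mathcal T$, and let $n\ge2t_1$. Implied constants now depend on this compact set, on $\alpha$ and on $t$.

**Choice of $\varphi$.** Put
$$
\tau_\ell=-n\ln\Big(1-\frac{t_\ell}n\Big)\le2t_1,\qquad \varphi(s)=\exp\Big(-\sum_{\ell=1}^m u_\ell\,\mathbf 1_{s\le\tau_\ell}\Big).
$$
Fix $K\ge\max(1,2t_1)$ so large that $e^{\pm w}\in W$ whenever $w$ is the sum of a subset of the $u_\ell$. By the definition of $\mathcal T$, one $K$ works on the whole compact set. So Theorem 2 applies uniformly in $n$ and $u$. Since $|z|<r_\ell$ exactly when $-n\ln|z|^2>\tau_\ell$,
$$
\mathcal E_n(u)=e^{nU}\prod_{j=1}^n h_j . \tag{9}
$$

For any $\sigma_1>\dots>\sigma_m\ge0$, the definition of $\omega_\ell$ gives
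$$
\exp\Big(\sum_\ell u_\ell\,\mathbf 1_{s>\sigma_\ell}\Big)=1+\sum_\ell\omega_\ell\,\mathbf 1_{s>\sigma_\ell}.
$$
The average of this function against the density $x^\alpha s^{\alpha-1}e^{-xs}/\Gamma(\alpha)$ is $\mathcal H(x;\sigma)$. Hence $\mathcal H(x;\sigma)\in W$, and taking $\sigma=\tau$ gives $e^Uh(x)=\mathcal H(x;\tau)$. Both $|\operatorname{Im}U|$ and $|\arg h|$ are less than $\pi/2$, so
$$
\ln h(x)=\ln\mathcal H(x;\tau)-U .
$$

**Reading off the constants.** We have $\tau_\ell=e^{\theta_\ell}t_\ell$ with $\theta_\ell=\frac{t_\ell}{2n}+O(n^{-2})$, where we take $\theta_\ell=0$ if $t_\ell=0$. The functions $q(y)$ and $yq'(y)$ are bounded, so
$$
Q(e^\theta y)=Q(y)-\theta\,q(y)+O(\theta^2)
$$
uniformly in $y\ge0$. Therefore, uniformly in $x>0$,
$$
\ln h(x)=f(x)+\frac{p(x)}n+O(n^{-2}),
$$
where
$$
f(x)=\ln\mathcal H(x;t)-U,\qquad p(x)=-\frac{\sum_\ell\omega_\ell\,t_\ell\,q(t_\ell x)}{2\,\mathcal H(x;t)} .
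$$
Here $f(0)=0$, because $\mathcal H(0;t)=e^U$. Also
$$
f'(x)=-\frac{\sum_\ell\omega_\ell\,q(t_\ell x)}{x\,\mathcal H(x;t)}=O(x^{\alpha-1}),\qquad\text{so that}\qquad \mathcal G=p+\frac{\alpha-1}2\,f' .
$$
The interval $[1,b]$ has length $\frac\alpha{2n}$, and on it $\ln h=f(1)+O(1/n)$. Consequently
$$
\begin{aligned}
n\int_0^b\ln h&=n\int_0^1f+\int_0^1p+\frac\alpha2\,f(1)+O(1/n)\\
&=n\int_0^1f+\int_0^1\mathcal G+\frac12\,f(1)+O(1/n)\\
&=n(C_1-U)+C_2+O(1/n).
\end{aligned}
$$
By (8) and (9), $\mathcal E_n=\exp(C_1n+C_2+R_n)$, where
$$
R_n=nU+\sum_{j=1}^n\ln h_j-C_1n-C_2=O(\varepsilon_n).
$$

Finally, $R_n$ is holomorphic on $\mathcal T$ and equals $\ln\mathcal E_n-C_1n-C_2$ for real $u$. Cauchy's estimates give the same bound for each of its derivatives. ∎
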